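\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\HH}{\mathbb{H}^2}

\title{Recovering regular covers via axes of simple geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aougab, Lahn, Loving and Xiao proved that a finite regular cover of a closed oriented surface of genus at least $2$ is determined by the set of closed curves that have a simple elevation to it. We give a one-page proof whose only tools are a Dehn twist and the action of the surface group on the circle at infinity. A short additional argument recovers their extension to elevations with a bounded number of self-intersections.
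\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus at least $2$. By work of Scott \cite{Scott}, the self-intersections of a primitive closed geodesic on $S$ can always be removed by passing to a suitable finite cover. If the cover is fixed instead, it removes the self-intersections of some curves and not of others, and one may try to read the cover off from this data.

\begin{question}\label{q:recover}
How can a finite cover of $S$ be recovered from the set of curves that become simple in it?
\end{question}

Aougab--Lahn--Loving--Xiao showed that for regular covers this set contains enough information. In their terminology, a closed curve in a cover that lies over a closed curve $\gamma\subset S$ is an \emph{elevation} of $\gamma$. All covers in this paper are connected.

\begin{theorem}[{\cite[Theorem 1.1]{ALLX}}]\label{thm:regular}
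Let $p\colon X\to S$ and $q\colon Y\to S$ be finite regular covers. Suppose that the closed curves on $S$ with a simple elevation to $X$ are exactly those with a simple elevation to $Y$. Then $p$ and $q$ are equivalent.
\end{theorem}

We give an elementary proof of Theorem~\ref{thm:regular}, which answers Question~\ref{q:recover} directly. The hypothesis says that the same geodesics of $\HH$ project to simple closed geodesics on $X$ and on $Y$. Normalize one of them to be the imaginary axis, and let $\ell$ be the length of its projection to $X$. Iterating a Dehn twist produces others whose endpoints tend to $x$ and $e^{\ell}x$, for some real $x\neq0$. These eventually cross their own images under $z\mapsto e^{t}z$ whenever $0<t<\ell$, so $\pi_1(Y)$ contains no such map. By symmetry, $\pi_1(X)$ and $\pi_1(Y)$ contain the same translations along the imaginary axis. Since both groups are generated by simple loops, they are equal.

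\subsection{Earlier proofs, the collar lemma, and non-simple curves}

Theorem~\ref{thm:regular} arose from the study of the simple length spectra of Sunada's isospectral surfaces. The proof in \cite{ALLX} builds a quasi-isometry between the curve complexes of $X$ and $Y$. It then applies the covering and rigidity theorems of Rafi--Schleimer, Klarreich's description of the boundary of the curve complex, and several results on Teichm\"uller space and its Thurston boundary. Aougab--Lahn--Loving--Miller have since given two further proofs, both of which remove the regularity assumption. The first \cite{ALLM1} works with curve complexes and ending laminations in a common regular cover. The second \cite{ALLM2} is effective, and combines Rivin's count of simple geodesics with subsurface projections and a theorem of Tang on curve complexes of covers. The argument below uses none of this theory. It does not recover the irregular or effective statements of \cite{ALLM1,ALLM2}. Elementary constructions of non-simple curves that lift simply to particular covers are given by Das--Kabiraj \cite{DK}.

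The geometry behind our key step, Lemma~\ref{lem:length}, is classical. The geodesic from $x$ to $e^{\ell}x$ lies at distance $\operatorname{arcsinh}(1/\sinh(\ell/2))$ from the imaginary axis. This is the width in the collar lemma, which goes back to Keen \cite{Keen}, and our construction expresses the known sharpness of that width (see Buser \cite[Chapter 4]{Buser} and Parlier \cite{Parlier}). We prove what we need directly; our contribution is the observation that this sharpness implies Theorem~\ref{thm:regular}. For the related problem of recovering a Fuchsian group up to commensurability from the set of \emph{all} its axes, see McShane \cite{McShane}.

One more Dehn twist gives the following generalization, which we prove in Section~\ref{sec:nonsimple}.

\begin{theorem}[{\cite[Theorem 1.5]{ALLX}}]\label{thm:nonsimple}
Let $p\colon X\to S$ and $q\colon Y\to S$ be finite regular covers, and let $N,M\geq0$ be integers. Suppose that the essential closed curves on $S$ having an elevation to $X$ with at most $N$ self-intersections are exactly those having an elevation to $Y$ with at most $M$ self-intersections. Then $p$ and $q$ are equivalent.
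\end{theorem}

\section{Preliminaries}

This section fixes notation and lists the textbook facts that we use; see \cite[Chapter 1]{FM} and \cite[Chapter 1]{Buser}.

\subsection{Axes and the circle at infinity}

Choose a hyperbolic metric and write $S=\HH/G$ with $G<\mathrm{PSL}_2(\mathbb R)$. Every nontrivial $g\in G$ translates along a geodesic, its axis, from a repelling fixed point $g^-\in\partial\HH$ to an attracting fixed point $g^+$. As $n\to\infty$, the maps $g^n$ converge to the constant $g^+$ uniformly on compact subsets of $\partial\HH\setminus\{g^-\}$.

By an \emph{axis} we always mean the axis of a nontrivial element of $G$. Since $G$ is discrete, distinct axes have no common endpoint. They cross if and only if their endpoints alternate on $\partial\HH$.

\subsection{Closed geodesics in finite covers}

Let $H<G$ have finite index and let $A$ be an axis. The stabilizer of $A$ in $H$ is generated by a single translation, whose length we denote by $\ell_H(A)$. Thus $A$ projects to a primitive closed geodesic $A_H$ of length $\ell_H(A)$ on $\HH/H$. This geodesic is simple if and only if no $H$-translate of $A$ crosses $A$, and in that case we call $A$ \emph{$H$-simple}. If $A_H$ is simple and nonseparating, we call $A$ \emph{$H$-nonseparating}.

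Self-intersections of a closed curve are counted as unordered pairs of distinct parameters with the same image. A primitive closed geodesic minimizes this count in its free homotopy class. The geodesic representative of an essential simple closed curve is simple, so an element of $H$ represented by such a curve has an $H$-simple axis.

The elevations of $A_G\subset S$ to $\HH/H$ are the geodesics $(gA)_H$ with $g\in G$. Admitting their iterates as elevations would change nothing below, because iterating a curve never lowers its self-intersection number.

\section{Regular Covers and Simple Axes}\label{sec:regular}

For the rest of the paper, write $X=\HH/H$ and $Y=\HH/K$, where $H$ and $K$ are finite-index subgroups of $G$ corresponding to $p$ and $q$. Regularity enters only through the next observation, which applies equally to $q$.

\begin{lemma}\label{lem:regular}
If $p$ is regular and $A$ is an axis, then every elevation of $A_G$ to $X$ has the same number of self-intersections as $A_H$.
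\end{lemma}

\begin{proof}
Since $H$ is normal, each $g\in G$ induces an isometry of $X$, which carries $A_H$ to $(gA)_H$.
\end{proof}

The main step is that simple axes detect lengths.

\begin{lemma}\label{lem:length}
Suppose that every $H$-nonseparating axis is $K$-simple. Then $\ell_H(A)\leq\ell_K(A)$ for every $H$-simple axis $A$.
\end{lemma}

\begin{proof}
If $H=G$, then $K\subset H$ and the inequality is immediate. Otherwise $X$ has genus at least $3$, so some complementary component of $\alpha=A_H$ has genus at least $2$. This component contains a one-holed torus $T$, disjoint from $\alpha$, with geodesic boundary $\delta$. Let $\beta$ be a nonseparating simple closed geodesic in $T$.

Join $\alpha$ to $\beta$ by an embedded arc that crosses $\delta$ once and whose interior misses $\alpha\cup\beta$. Take the crossing as basepoint, and use the arc to regard $\alpha,\beta,\delta$ as based loops. Lifting the arc so that it starts on $A$ identifies these loops with elements $a,b,d\in H$, where $a$ generates the stabilizer of $A$. The axes of $a,b,d$ are distinct, since their projections to $X$ are.

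Orient $\beta$ so that $ab$ represents the band sum of $\alpha$ and $\beta$ along the arc, which is a simple closed curve. It is nonseparating, because a curve in $T$ that crosses $\beta$ once has algebraic intersection number $\pm1$ with it. A Dehn twist about $\delta$, in the appropriate direction, fixes $a$ and $d$ and sends $b$ to $dbd^{-1}$. Therefore the axis $B_n$ of
\[
g_n=a\,d^{n}b\,d^{-n}
\]
is $H$-nonseparating, and hence $K$-simple, for every $n$.

We claim that the endpoints of $B_n$ converge to $x=d^+$ and $ax$. As $ax\neq x$, any sufficiently small closed interval $I$ around $x$ is disjoint from $aI$. Then neither $aI$ nor $a^{-1}I$ contains $d^+$, so $d^{-n}\to d^-$ uniformly on both. Since $b^{\pm1}(d^-)\neq d^-$, it follows that
\[
g_n\to ax\ \text{ uniformly on } aI,
\qquad
g_n^{-1}=d^{n}b^{-1}d^{-n}a^{-1}\to x\ \text{ uniformly on } I.
\]
For large $n$ we thus have $g_n(aI)\subset aI$ and $g_n^{-1}(I)\subset I$. So $g_n$ has one fixed point $u_n\in I$ and another $v_n\in aI$. Since $I$ can be arbitrarily small, the claim follows.

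Now choose upper half-plane coordinates in which $A$ is the imaginary axis and $a(z)=\lambda z$, where $\lambda=e^{\ell_H(A)}$. The group $K$ contains $k(z)=\mu z$, where $\mu=e^{\ell_K(A)}$. We have $x\neq0,\infty$, so the claim gives $v_n/u_n\to\lambda$. If $\mu<\lambda$, then for large $n$
\[
1<\mu<\frac{v_n}{u_n}<\mu\,\frac{v_n}{u_n}.
\]
This says that $u_n$, $k(u_n)$, $v_n$, $k(v_n)$ occur in that order along the real line. Hence $kB_n$ crosses $B_n$, which is impossible because $B_n$ is $K$-simple. So $\lambda\leq\mu$.
\end{proof}

\begin{proposition}\label{prop:equal}
If every $H$-nonseparating axis is $K$-simple and every $K$-nonseparating axis is $H$-simple, then $H=K$.
\end{proposition}

\begin{proof}
The standard generators of the surface group $H$ are represented by nonseparating simple closed curves. Let $a$ be one of them and let $A$ be its axis, which is then both $H$-simple and $K$-simple. Applying Lemma~\ref{lem:length} in both directions gives $\ell_H(A)=\ell_K(A)$. A translation is determined by its oriented axis and its length, so $A$ has the same stabilizer in $H$ as in $K$. In particular $a\in K$. Thus $H\subset K$, and $K\subset H$ by symmetry.
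\end{proof}

The main theorem now follows at once.

\vspace{2mm}
\noindent\textbf{Theorem \ref{thm:regular}. }\textit{Let $p\colon X\to S$ and $q\colon Y\to S$ be finite regular covers. Suppose that the closed curves on $S$ with a simple elevation to $X$ are exactly those with a simple elevation to $Y$. Then $p$ and $q$ are equivalent.}

\begin{proof}
By Lemma~\ref{lem:regular}, an axis $A$ is $H$-simple exactly when $A_G$ has a simple elevation to $X$, and it is $K$-simple exactly when $A_G$ has a simple elevation to $Y$. The $H$-simple and $K$-simple axes therefore coincide, and Proposition~\ref{prop:equal} gives $H=K$.
\end{proof}

\section{Regular Covers and Non-simple Axes}\label{sec:nonsimple}

Theorem~\ref{thm:nonsimple} also reduces to Proposition~\ref{prop:equal}. The reduction rests on the familiar principle that a closed geodesic which follows a non-simple one for a long time must cross itself many times.

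\begin{lemma}\label{lem:bounded}
Suppose that $B_K$ has at most $M$ self-intersections for every $H$-simple axis $B$. Then every $H$-nonseparating axis is $K$-simple.
\end{lemma}

\begin{proof}
Let $A$ be $H$-nonseparating, and choose a simple closed curve on $X$ that crosses $A_H$ exactly once. Based at the crossing, $A_H$ and this curve define elements $a,b\in H$, where $a$ generates the stabilizer of $A$ and $b\notin\langle a\rangle$. The element $h_n=a^nba^n$ is conjugate to $ba^{2n}$, the image of $b$ under a power of the Dehn twist about $A_H$. So its axis $B_n$ is $H$-simple. Also $B_n\neq A$, because $h_n\notin\langle a\rangle$.

Since $bA\neq A$, we have $b(a^+)\neq a^-$. Hence $h_n\to a^+$ uniformly near $a^+$, and $h_n^{-1}\to a^-$ uniformly near $a^-$. As in Lemma~\ref{lem:length}, the endpoints of $B_n$ converge to those of $A$. In particular, the axes $B_n$ all meet one compact subset of $\HH$, and no axis occurs infinitely often among them. By discreteness, for each $L$ only finitely many elements of $K$ have translation length at most $L$ and an axis meeting that compact set. Therefore $\ell_K(B_n)\to\infty$.

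Suppose that some $K$-translate of $A$ crosses $A$. Moving it by the stabilizer of $A$ in $K$, we find $k_1,\dots,k_{2M+1}\in K$ such that the axes $k_jA$ cross $A$ at distinct points. For large $n$, the axes $k_jB_n$ then cross $B_n$ at $2M+1$ distinct points. These points lie in a segment of $B_n$ whose length is bounded independently of $n$, and so is eventually less than $\ell_K(B_n)$. They thus give $2M+1$ distinct parameters at which $(B_n)_K$ crosses itself. Each self-intersection accounts for only two parameters, so $(B_n)_K$ has more than $M$ self-intersections, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsimple}]
Let $B$ be an $H$-simple axis. Then $B_G$ has an elevation to $X$ with no self-intersections, so it has an elevation to $Y$ with at most $M$. By Lemma~\ref{lem:regular}, $B_K$ has at most $M$ self-intersections. Lemma~\ref{lem:bounded} now shows that every $H$-nonseparating axis is $K$-simple. Exchanging $(H,N)$ with $(K,M)$ shows that every $K$-nonseparating axis is $H$-simple, and Proposition~\ref{prop:equal} gives $H=K$.
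\end{proof}

\end{document}
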